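# String Graphs of Large Odd Girth Are 3-Colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many colors does a family of curves in the plane need, if curves that meet must be colored differently and their intersection graph has no short odd cycle? Bonnet and Rzążewski [SoCG 2025] showed that eight colors suffice at odd girth 13, and conjectured that three suffice once the odd girth is large enough. We prove their conjecture, with odd girth 119. More generally, for odd $q$, every string graph of odd girth at least $2q+O(\sqrt q)$ has a homomorphism to the cycle $C_q$. The term $2q$ is necessary even for planar graphs. Consequently, the supremum of the circular chromatic numbers of string graphs of odd girth at least $g$ is $2+(4+o(1))/g$.

## 1 Introduction

A *string graph* is the intersection graph of finitely many curves in the plane. The *odd girth* of a graph is the length of its shortest odd cycle. We study how large the odd girth of a string graph must be to guarantee a 3-coloring.

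For planar graphs, Grötzsch's theorem says that odd girth 5 is enough. String graphs behave differently: Pawlik et al. [16] constructed triangle-free intersection graphs of segments with arbitrarily large chromatic number. When any two curves meet at most once, Kostochka and Nešetřil [11] proved that *girth* 8 gives a 3-coloring, and McGuinness [13] proved that odd girth 7 bounds the chromatic number. For arbitrary curves, Chudnovsky, Scott and Seymour [5] obtained a finite bound at odd girth 7 and the bound 80 at odd girth 9. Bonnet and Rzążewski [2] obtained the bound 8 at odd girth 13.

Large odd girth does not make a string graph sparse, since all complete bipartite graphs are string graphs. Nevertheless, Bonnet and Rzążewski [2] conjectured that some constant odd girth guarantees a 3-coloring. Our first result confirms this.

**Theorem 1.1.** *Every string graph of odd girth at least 119 is 3-colorable.*

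A 3-coloring is a homomorphism to $C_3$, and Theorem 1.1 is the first case of a statement about all odd cycles. Put
$$g(q)=\min\{\,3q+110,\ \ 2q+16\sqrt{q+18}+72\,\}.$$

**Theorem 1.2.** *For every odd $q\ge3$, every string graph of odd girth at least $g(q)$ has a homomorphism to $C_q$.*

For planar graphs this question is the subject of the Jaeger–Zhang conjecture, which predicts the threshold $2q-1$. Lovász, Thomassen, Wu and Zhang [12] proved that $3q-2$ suffices there. Naserasr [15], building on work of Jafari, recently improved this to $2q+1$. Odd girth $2q-3$ does not suffice for planar graphs, and planar graphs are string graphs. The leading term of $g(q)$ is therefore optimal.

**Corollary 1.3.** *The supremum of the circular chromatic numbers of string graphs of odd girth at least $g$ is $2+4/g+O(g^{-3/2})$.*

**Our Methods.** In a planar graph one can fold away short even faces without lowering the odd girth [10]. For strings this breaks down, because uncrossing two cycles makes them longer. String graphs are quasi-isometric to planar graphs [4, 6], but an argument based on this would inherit the multiplicative distortion, which exceeds $10^9$ in [6]. We do not use these results.

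Instead, we mark the odd faces of the arrangement by *terminals* and try to pack spanning trees of arcs between them, so that no closed walk is forced to cross more arcs than it has edges. A full packing can be rounded to a coloring. If there is no full packing, linear programming duality supplies closed walks whose capacity is exhausted.

The main step is to show that a few pieces of these walks surround some well-connected set of terminals. Switching from one piece to the next costs at most two edges, so the loss from uncrossing is additive. We then remove the surrounded terminals, apply induction, and extend the solution back to them.

**Organization.** Section 2 reduces Theorem 1.2 to a statement about winding numbers. Section 3 constructs the packing and states its properties. Section 4 carries out the induction, using one technical lemma that is proved in Section 5. Section 6 gives the lower bound, and Section 7 lists open questions.

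## 2 Basic Definitions and Roadmap

A *string system* is a finite family of simple curves on the sphere, each with two endpoints, any two of which have finitely many common points. Its multigraph $H$ has a vertex for each string, and an edge $uv$ for each common point of distinct strings $u$ and $v$. After fixing a base point on each string, a walk in $H$ traces a curve along its strings. We use the same symbol for the walk and the curve, and write $|\gamma|$ for the number of edges of a walk $\gamma$.

Let $T$ be a set of points off the strings, called *terminals*, with $|T|$ even. The winding numbers $w_s(\gamma)$, $s\in T$, of a closed curve are defined up to a common additive constant. We call $\gamma$ *$T$-odd* if $\sum_s w_s(\gamma)$ is odd.

**Definition 2.1 (Charge).** A *charge* assigns an odd integer $\sigma_s$ to each $s\in T$, with $\sum_s\sigma_s=0$. We write $\sigma(\gamma)=\sum_s\sigma_sw_s(\gamma)$.

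**Theorem 2.2.** *Suppose that every $T$-odd closed walk of a string system has length at least $g(q)$. Then some charge satisfies $q|\sigma(\gamma)|\le|\gamma|$ for every closed walk $\gamma$.*

We first deduce the coloring theorem, by the classical potential argument of Minty [14].

*Proof of Theorem 1.2.* Represent the graph by a system of polygonal strings in the plane. The graph is triangle-free, so no point lies on three strings. Take the disjoint union of the strings and add an edge for each intersection point. Contracting the strings gives $H$, and contracting the added edges gives the union of the strings. These two graphs therefore have the same cycle space.

Parity of length is a linear function on this space over $\mathbb F_2$, and the boundaries of the bounded faces form a basis. Put a terminal in each bounded face whose boundary has odd parity, and one in the outer face if needed to make $|T|$ even. A closed walk is now $T$-odd exactly when its length is odd. Let $\sigma$ be given by Theorem 2.2.

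Since $\sigma(\gamma)\equiv|\gamma|\pmod 2$, there is an antisymmetric function $c$ from directed edges to odd integers whose sum along each closed walk $\gamma$ is $\sigma(\gamma)$. Indeed, use $\pm1$ on a spanning forest, and the other values are forced.

Give each directed edge $uv$ the integer length $(1-qc(uv))/2$. No closed walk has negative length, so there is an integer potential $p$ with $|2p(v)-2p(u)+qc(uv)|\le1$ on every edge. The expression inside is odd, so it equals $\pm1$. Hence $u\mapsto 2p(u)\bmod q$ is a homomorphism to $C_q$. ∎

**The Universal Cover.** Assume $|T|\ge2$. Remove a small open disc around each terminal, away from the strings, to obtain a surface $\Sigma$ with *holes*. Let $U$ be its universal cover and $\Gamma$ the deck group. The lifted strings define a multigraph $\widetilde H$, on which $\Gamma$ acts freely.

A noncontractible closed curve $\gamma$ has a bi-infinite lift, on which some $h\in\Gamma$ advances by one period. We call $h$ the *period* of this lift and write $\sigma(h)=\sigma(\gamma)$. This makes $\sigma$ a homomorphism on $\Gamma$.

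An *arc* is a simple path through the interior of $\Sigma$ with both ends on holes. For an arc $a$, let $i(a,\gamma)$ be the least number of crossings of $a$ with a closed curve homotopic to $\gamma$. We use three standard facts. The first two follow by taking geodesic representatives and removing bigons (see [7, Chapter 1]).

- **(F1)** Finitely many arcs and closed curves can be homotoped into general position so that each arc $a$ crosses each curve $\gamma$ exactly $i(a,\gamma)$ times. If the arcs are disjoint, only the curves need to move, and then no lifted curve crosses a lifted arc twice.
- **(F2)** The ends of $U$ are cyclically ordered. Two bi-infinite curves must meet if their four ends are distinct and alternate in this order. Homotopic closed curves have lifts with the same ends. Distinct lifts of a noncontractible simple closed curve share no end.
- **(F3)** Let $h\ne1$ and $j\ge1$. A curve in the interior of $U$ that contains points $x$ and $h^jx$ also contains points $y$ and $hy$.

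Fact (F3) is Hopf's chord theorem [9], since $h$ acts on the interior of $U$ as a translation of the plane.

## 3 Properties of Wall Systems

Fix a positive integer $k$. Let $\mathcal K$ be the finite set of nontrivial closed walks of $H$ that repeat no directed edge.

**Definition 3.1 (Wall System).** A *wall system* $D$ is a finite set of arcs, called *walls*, each joining two distinct holes and carrying a weight $D_a>0$. Put $i(D,\gamma)=\sum_aD_a\,i(a,\gamma)$. The system is *feasible* if $i(D,\gamma)\le|\gamma|$ for all $\gamma\in\mathcal K$. A walk attaining equality is *tight*.

Given a partition of $T$ into *parts*, a wall is *inner* if its ends lie in the same part, and *outer* otherwise.

**Lemma 3.2.** *There are a feasible system $D$ of pairwise disjoint walls with rational weights, a partition of $T$, and numbers $\mu_\gamma\ge0$ supported on tight walks, such that $\rho(a)=\sum_\gamma\mu_\gamma\, i(a,\gamma)$ has the following properties.*

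- **(W1)** *Every arc $a$ between different parts has $\rho(a)>0$.*
- **(W2)** *Inner walls have $\rho=0$. On each part, their weights divided by $k$ form a convex combination of spanning trees of that part.*
- **(W3)** *The outer walls among any $n$ parts have total weight at most $k(n-1)$.*
- **(W4)** *If $a$ is an outer wall, and arcs $d,d'$ lead from a common hole to the two holes joined by $a$, then $\rho(a)\le\max\{\rho(d),\rho(d')\}$.*

*Proof.* Let $\mathcal P$ be the spanning tree polytope of the complete graph on $T$. It consists of the nonnegative vectors of total weight $|T|-1$ in which each nonempty set $X$ spans weight at most $|X|-1$. A wall system $D$ induces a vector $\bar D$ on pairs of terminals. Call $(D,C)$ *admissible* if $D$ is feasible, $C\ge0$, and $\bar D+C\in k\mathcal P$. Walls may cross for now. Admissible pairs exist, since $D$ may be empty.

An arc matters here only through its ends and its vector $(i(a,\gamma))_{\gamma\in\mathcal K}$. By Dickson's lemma, finitely many arcs with coordinatewise minimal vectors suffice. So the possible vectors $C$ form a rational polytope. Choose a rational admissible pair $(D,C^*)$ in which $C^*$ has minimum Euclidean norm.

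*Making the walls disjoint.* After scaling by an integer $M$, regard $D$ and $C^*$ together as a multigraph with unit edges. Each nonempty $X\subseteq T$ spans $e(X)\le Mk(|X|-1)$ edges. Call $X$ *full* if equality holds. Place the walls and the curves of $\mathcal K$ as in (F1).

Suppose a wall with ends $s_1,s_3$ crosses a wall with ends $s_2,s_4$. Reconnecting them at the crossing gives either $s_1s_2,\ s_3s_4$ or $s_1s_4,\ s_2s_3$. Either choice raises $e(X)$ by at most one, and does so only when $X$ contains both ends of one new wall and neither end of the other.

Suppose both choices violate a constraint. Then, up to symmetry, there are full sets $X,X'$ that contain exactly $s_1,s_2$ and exactly $s_1,s_4$ among the four ends. These sets intersect, and the wall $s_2s_4$ joins $X\setminus X'$ to $X'\setminus X$. Hence
$$e(X\cap X')+e(X\cup X')>e(X)+e(X'),$$
contradicting the constraints for $X\cap X'$ and $X\cup X'$.

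So one choice preserves all constraints. In particular it creates no wall from a hole to itself. If a wall crosses itself, we cut out the loop. Each step reduces the number of crossings among walls and adds no crossing with the fixed curves. We end with disjoint walls and the same $C^*$.

*Duality.* By the choice of $C^*$, the pair $(D,C^*)$ minimizes the linear function $\langle C^*,C\rangle$ over admissible pairs. Linear programming duality gives multipliers $\mu_\gamma\ge0$, supported on tight walks, such that $(D,C^*)$ minimizes
$$\langle C^*,C\rangle+\sum_aD_a\rho(a)$$
subject only to nonnegativity and $\bar D+C\in k\mathcal P$. This holds over all arcs, because each arc is dominated by one of the finitely many minimal ones.

Define the *price* of a pair $e$ as the minimum of $C^*_e$ and of $\rho(a)$ over all arcs $a$ with ends $e$. Minimality has three consequences:

- $(\bar D+C^*)/k$ is a convex combination of minimum-price spanning trees.
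- For each wall $a$, the price of its ends is $\rho(a)$.
- Each pair with $C_e^*>0$ has positive price.

Let the parts be the components of the graph of zero-price pairs. This gives (W1). A minimum spanning tree restricts to a zero-price spanning tree on each part, which gives (W2) and (W3). Finally, an edge of a minimum spanning tree is never the unique most expensive edge of a triangle. This gives (W4), except when the common hole is an end of $a$. In that case one of $d,d'$ has the same ends as $a$, and (W4) is immediate. ∎

Fix this wall system. Its lifts cut $U$ into *cells*. Let $Z$ be the metric tree with a vertex for each cell and an edge of length $D_a$ for each lift of a wall $a$. Write $d_Z$ for its metric. By (F1), the period of a lift of $\gamma$ has translation length $i(D,\gamma)$ on $Z$.

The next lemma is a form of a theorem of White (see [8]). We include the proof.

**Lemma 3.3.** *There is a $\Gamma$-equivariant map $F:V(\widetilde H)\to Z$ that sends adjacent vertices to points at distance at most 1. It maps each lift of a tight walk isometrically into the axis of its period.*

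*Proof.* An equivariant map is specified freely on one lift of each string. Let $L$ be the infimum, over such maps, of the largest distance between images of adjacent vertices. This infimum is attained. Indeed, if we fix the edges of $Z$ containing the specified images, the best value solves a linear program of bounded size, with coefficients $0,\pm1$ and constants in $\frac1M\mathbb Z$. Such values form a discrete set.

Suppose $L>1$. Call an edge of $H$ *long* if it attains $L$, and choose an optimal map with the fewest long edges. If all long edges at some vertex leave its image in the same direction, then moving the image slightly in that direction improves the map. So every directed long edge can be continued by another without backtracking in $Z$.

Continuing until a directed edge of $H$ repeats gives $\gamma\in\mathcal K$ with translation length $L|\gamma|$. This contradicts feasibility, so $L\le1$.

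If a lift of a tight walk $\gamma$ has period $h$, then $d_Z(Fu,h^jFu)\ge j|\gamma|$ for all $j\ge1$. This forces the last assertion. ∎

Correcting a flow by means of a distribution on spanning trees is the key step in the work of Jafari and Naserasr (see [15]). We claim no novelty for the following lemma, and prove the form we need.

**Lemma 3.4.** *Let $y$ lie in the spanning tree polytope of a connected multigraph on a vertex set $S$ of even size. Let $b_s$, $s\in S$, be reals with sum zero. There is a flow $f$ with $|f_e|\le y_e$ such that $b_s$ plus the net flow into $s$ is an odd integer for every $s$.*

*Proof.* Give the edges positive conductances $\lambda_e$, with effective resistances $R_e$. By Kirchhoff's theorem, $(\lambda_eR_e)_e$ is the marginal vector of the $\lambda$-weighted random spanning tree. Such vectors are dense in the spanning tree polytope [1]. The assertion is closed under limits, so assume $y_e=\lambda_eR_e$.

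Flows with the required parity exist, because $|S|$ is even. Choose one of minimum energy $\sum_e f_e^2/\lambda_e$. It is orthogonal to all circulations in the energy inner product. If $j$ is the unit electrical flow between the ends of $e$, then $\langle f,j\rangle=f_e/\lambda_e$ and $\langle j,j\rangle=R_e$. The flows $f\pm2j$ also have the required parity, so minimality gives $|f_e|/\lambda_e\le R_e$. ∎

The last lemma of this section is the main structural statement. Its proof is in Section 5.

**Lemma 3.5.** *Suppose there are at least two parts, and let $m\ge1$. Then there are a part $S$, a closed disc $\Delta$ on the sphere with boundary $\beta\subset\Sigma$, and an integer $t\ge1$ with the following properties.*

1. *The holes in $\Delta$ are those of $S$. The inner walls of $S$ lie in the interior of $\Delta$, each outer wall at $S$ crosses $\beta$ once, and all other walls miss $\Delta$.*
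2. *The total weight $z$ of the outer walls at $S$ satisfies $z\le kt$ and $z+2kt/m<2k(1+8/m)$.*
3. *Some closed walk $B$ homotopic to $\beta$ has $|B|\le z+2t$.*

## 4 Constructing the Charge

We prove Theorem 2.2 by induction on $|T|$. The case $T=\emptyset$ is trivial. Take $m=8$ if $g(q)=3q+110$, and $m=\lceil2\sqrt{q+18}\,\rceil$ otherwise. Apply Section 3 with
$$k=q+2m+18.$$

A flow along the walls defines a function on $Z$, up to a constant: its increment across a lifted wall is the flow on that wall. Going once around a hole changes this function by the net flow into the hole.

Suppose first that there is only one part. Apply Lemma 3.4 with $y=D/k$ and $b=0$, and multiply the flow by $q$. We obtain a charge $\sigma$ and a function $\psi$ on $Z$ of slope at most $q/k\le1$, with $\psi(hx)=\psi(x)+q\sigma(h)$. If $u$ lies on a lift of $\gamma$ with period $h$, then $q|\sigma(h)|\le d_Z(Fu,hFu)\le|\gamma|$, as required.

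From now on there are at least two parts. Let $S,\Delta,\beta,t,z,B$ be given by Lemma 3.5. Its second item gives $t\le m+7$, so
$$k\ge q+2t+4.\tag{4.1}$$

**Claim 4.1.** *$|S|$ is even.*

*Proof.* It suffices to show $z+2t<g(q)$, since then $B$ is not $T$-odd.

Suppose $m=8$. If $t\le3$, then $z+2t\le3k+6$. If $t\ge4$, then $z+2t<4k-(k/4-2)t\le3k+8$. In both cases $z+2t<3k+8=3q+110$.

For the other choice of $m$, we use $k\ge m$ to get
$$z+2t<2k(1+8/m)=2q+68+4m+16(q+18)/m\le2q+16\sqrt{q+18}+72.\qquad∎$$

Let $Y=\Sigma\setminus\operatorname{int}\Delta$. The lifts of $\beta$ cut $U$ into *outer regions*, lying over $Y$, and *inner regions*, lying over $\Delta\cap\Sigma$. Fix a lift $\ell_0$ of $\beta$, with period $h_0$. Let $Y_0$ and $\Delta_0$ be the regions on its two sides, with stabilizers $\Gamma_Y$ and $\Gamma_\Delta$. Let $B_0$ be the lift of $B$ with period $h_0$.

The cells and walls met by $\Delta_0$ form a subtree $Z_0$ of $Z$. Those met by $\ell_0$ form a subtree $A\subseteq Z_0$. If $z>0$, then $A$ is a line that $h_0$ translates by $z$. If $z=0$, it is a point.

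### 4.1 The Outer Potential

The interior of the cover $U/\Gamma_Y$ is the interior of $Y$ with an annulus attached along $\beta$. It therefore embeds in the sphere, by a map that is the identity on $Y$. Any finite family of lifted strings in this cover is thus a string system with terminal set $T\setminus S$.

A closed walk in such a system is homotopic into $Y$. Its projection to $H$ has the same winding numbers on $T\setminus S$, and winds equally around all points of $S$. By Claim 4.1, a $(T\setminus S)$-odd walk projects to a $T$-odd walk. So the induction hypothesis applies.

We apply it to the finite family consisting of

- all lifted strings within distance $|V(H)|+2$ of the closed lift of $B$, and
- the strings of one closed lift of each cycle of $H$ that has a closed lift.

This gives a charge $\sigma'$ on $T\setminus S$. Note that $\sigma'$ vanishes on $\Gamma_\Delta$, and in particular on $h_0$.

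On the vertices of $\widetilde H$ within distance $|V(H)|+2$ of $\Gamma_YB_0$, define
$$\varphi(u)=\min_{h\in\Gamma_Y}\bigl(q\sigma'(h)+\operatorname{dist}(hu_0,u)\bigr).$$
Here $u_0\in B_0$ is fixed, and distances are taken in the subgraph induced by these vertices. The bound on $\sigma'$ makes the minimum finite. The function $\varphi$ changes by at most 1 along an edge, and $\varphi(hu)=\varphi(u)+q\sigma'(h)$ for $h\in\Gamma_Y$.

### 4.2 The Inner Potential

For a vertex $b$ of $B_0$, let $P(b)$ be the point of $A$ nearest to $F(b)$, and put $\delta(b)=d_Z(F(b),P(b))$.

**Lemma 4.2.** *There is an $h_0$-invariant 1-Lipschitz function $\psi$ on $A$ such that*
$$|\varphi(b)-\psi(P(b))|+\delta(b)\le t\qquad\text{for all }b\in B_0.\tag{4.2}$$

*Proof.* We show that all $b,b'\in B_0$ satisfy
$$|\varphi(b)-\varphi(b')|+\delta(b)+\delta(b')\le d_Z(P(b),P(b'))+2t.\tag{4.3}$$
Then $\psi(x)=\inf_{b'}\bigl(\varphi(b')+t-\delta(b')+d_Z(x,P(b'))\bigr)$ has the required properties.

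Let $b''$ be the translate of $b'$ by a power of $h_0$ that lies between $b$ and $h_0b$ on $B_0$. It splits this subwalk into pieces of lengths $n_1$ and $n_2$. We have $n_1+n_2\le z+2t$ and $|\varphi(b)-\varphi(b')|\le\min(n_1,n_2)$.

Suppose $z>0$, and let $y$ be the signed distance from $P(b)$ to $P(b'')$. If $y\le z/2$, the tree path from $F(b'')$ to $F(h_0b)$ runs along $A$, so $n_2\ge\delta(b)+\delta(b')+z-y$. Hence $n_1+\delta(b)+\delta(b')\le y+2t$. Since $y\le\operatorname{dist}(y,z\mathbb Z)\le d_Z(P(b),P(b'))$, we get (4.3). The case $y>z/2$ is symmetric.

Suppose $z=0$. As $h_0$ fixes no edge of $Z$, the path from $F(b)$ to $h_0F(b)$ passes through $A$. So one of $n_1,n_2$ is at least $\delta(b)+\delta(b')$, and (4.3) follows again. ∎

The increments of $\psi$ along $A$ prescribe flows on the outer walls at $S$. Their net total into $S$ is zero, since $\psi$ is periodic. By (W2), Claim 4.1 and Lemma 3.4, we can put flows of size at most $(q/k)D_a$ on the inner walls $a$ of $S$ so that the net flow into each $s\in S$ is $q\sigma''_s$, where $\sigma''$ is a charge on $S$.

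Each edge of $Z_0$ either lifts an inner wall of $S$ or lies on exactly one $\Gamma_\Delta$-translate of $A$. Extend $\psi$ to $Z_0$ by copying its derivative to the translates of $A$, and by making it linear, with the chosen increments, on the inner edges. The extension is 1-Lipschitz and has slope at most $q/k$ on inner edges. It satisfies $\psi(hx)=\psi(x)+q\sigma''(h)$ for $h\in\Gamma_\Delta$, because $\Gamma_\Delta$ is generated by loops around the holes of $S$.

Let $\sigma$ be the charge on $T$ formed by $\sigma'$ and $\sigma''$. It agrees with $\sigma'$ on $\Gamma_Y$ and with $\sigma''$ on $\Gamma_\Delta$. We may therefore give each region $hY_0$ the potential $\varphi\circ h^{-1}+q\sigma(h)$, and each region $h\Delta_0$ the potential $\psi\circ h^{-1}+q\sigma(h)$ on its subtree $hZ_0$.

For a lift $\ell=h\ell_0$, put $A_\ell=hA$ and $B_\ell=hB_0$. The potentials on the two sides of $\ell$ satisfy (4.2) along $B_\ell$.

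**Lemma 4.3.** *If distinct lifts $\ell,\ell'$ bound the same inner region, then the path from $A_\ell$ to $A_{\ell'}$ contains inner edges of total length at least $k$.*

*Proof.* Realize the path by a curve from $\ell$ to $\ell'$ in that region, crossing only the corresponding walls, and project it to $\Delta$. By (W2), every cut of $S$ has inner weight at least $k$. If the lemma fails, the inner walls not crossed by the curve thus contain a spanning tree of $S$. The complement in $\Delta$ of this tree and the holes is an annulus. So the curve is homotopic into $\beta$ with its ends fixed, which gives $\ell=\ell'$. ∎

### 4.3 Verifying the Bound

It remains to prove $q|\sigma(\gamma)|\le|\gamma|$. It suffices to treat noncontractible cycles $\gamma$ of $H$, so $|\gamma|\le|V(H)|$. Let $\tilde\gamma$ be a lift with period $h$. The regions form a tree, and $h$ either fixes a region or translates along a line of regions.

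If $h$ fixes an outer region, then $\gamma$ has a closed lift to $U/\Gamma_Y$, and the bound holds by the choice of $\sigma'$.

If $h$ fixes an inner region, we may assume that it is $\Delta_0$. Let $x$ be the point of $Z_0$ nearest to $F(u)$, for some $u\in\tilde\gamma$. Then $q|\sigma(h)|\le d_Z(x,hx)\le d_Z(Fu,hFu)\le|\gamma|$.

In the remaining case, the line of regions crosses a bi-infinite sequence of lifts $\ell^i$ of $\beta$, with $h\ell^i=\ell^{i+2r}$ for some $r\ge1$. Number them so that the region between $\ell^{2j-1}$ and $\ell^{2j}$ is inner. Write $A^i$ and $B^i$ for $A_{\ell^i}$ and $B_{\ell^i}$.

By (F2), the curve $\tilde\gamma$ meets each $B^i$. The two curves have different ends, so there is a first meeting along $\tilde\gamma$. It gives vertices $u_i\in\tilde\gamma$ and $b_i\in B^i$ that are equal or adjacent, and we choose these $h$-periodically. Let $P_i$ be the point of $A^i$ nearest to $F(b_i)$, and let $\delta_i$ be its distance from $F(b_i)$.

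**Claim 4.4.** *Along $\tilde\gamma$, both $u_{2j-2}$ and $u_{2j-1}$ come no later than either of $u_{2j}$ and $u_{2j+1}$.*

*Proof.* Let $i\le2j-1$ and $i'\ge2j$. The inner walls given by Lemma 4.3 for $\ell^{2j-1}$ and $\ell^{2j}$ also separate $\ell^i$ from $\ell^{i'}$. Thus $d_Z(A^i,A^{i'})\ge k>2t+1$. By (4.2), the $F$-images of $B^i$ and $B^{i'}$ stay within distance $t$ of $A^i$ and $A^{i'}$ respectively. So the curves $B^i$ and $B^{i'}$ are disjoint.

Suppose $\tilde\gamma$ met $B^{i'}$ before $B^i$. Following $\tilde\gamma$ up to that meeting and then following $B^{i'}$ would give a curve that avoids $B^i$, although its ends alternate with those of $B^i$. This contradicts (F2). ∎

Let $o_j$ be the number of edges of $\tilde\gamma$ between $u_{2j}$ and $u_{2j+1}$, which may occur in either order. Put
$$\Lambda=\sum_{j=1}^r\bigl(o_j+d_Z(P_{2j-1},P_{2j})-\delta_{2j-1}-\delta_{2j}\bigr).$$

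**Claim 4.5.** *$|\gamma|\ge\Lambda-2r$.*

*Proof.* Let $P'_j,P''_j$ be the points $P_{2j},P_{2j+1}$, listed in the order in which $u_{2j},u_{2j+1}$ occur. We have $d_Z(F(u_i),P_i)\le1+\delta_i$, so Claim 4.4 gives
$$|\gamma|\ge\sum_{j=1}^r\bigl(o_j+d_Z(P''_{j-1},P'_j)\bigr)-\sum_{i=1}^{2r}(1+\delta_i).$$

Choose a point $x_j$ inside an inner edge separating $A^{2j-1}$ from $A^{2j}$. It lies on the path from $P_{2j-1}$ to $P_{2j}$, and also on the path from $P''_{j-1}$ to $P'_j$. By periodicity, it suffices to show
$$d_Z(x_j,P_{2j})+d_Z(P_{2j+1},x_{j+1})\le d_Z(x_j,P_{2j+1})+d_Z(P_{2j},x_{j+1}).$$

The points $x_j,P_{2j}$ lie in the subtree of one inner region, and $P_{2j+1},x_{j+1}$ lie in the subtree of the next. These subtrees share no edge, since a lifted wall meets at most one inner region. So all paths between them pass through a common point, and the inequality follows from the triangle inequality. ∎

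Finally, follow the potentials from $b_1$ to $b_{2r+1}=hb_1$. Their total change is $q\sigma(h)$. For each $j$ there are three kinds of contributions.

- Switching potentials at $\ell^{2j-1}$ and $\ell^{2j}$ contributes at most $2t-\delta_{2j-1}-\delta_{2j}$ in absolute value, by (4.2).
- Moving from $P_{2j-1}$ to $P_{2j}$ contributes at most $d_Z(P_{2j-1},P_{2j})-(k-q)$, by Lemma 4.3 and the slope bound on inner edges.
- Moving from $b_{2j}$ to $b_{2j+1}$ via $\tilde\gamma$ contributes at most $o_j+2$. The outer potential is defined along this walk because $o_j\le|V(H)|$.

By (4.1) and Claim 4.5,
$$q|\sigma(h)|\le\Lambda+r(2t+2+q-k)\le\Lambda-2r\le|\gamma|.$$
This proves Theorem 2.2. ∎

## 5 Surrounding a Part

In this section we prove Lemma 3.5. We begin with a counting lemma.

### 5.1 Chords in a Polygon

Consider a convex polygon with $N\ge2$ sides, where digons are allowed, and a set of *chords*, each joining interior points of two distinct sides. A side is *far* from a corner $K$ if it is not incident with $K$. A chord *shields* a side from $K$ if it separates $K$ from both endpoints of that side. Let $\kappa(K)$ be the least number of chords that together shield all far sides from $K$, with $\kappa(K)=\infty$ if this is impossible.

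**Lemma 5.1.** *If every $\kappa(K)$ is finite, then $\sum_K\kappa(K)\le4(N-2)$.*

*Proof.* A finite $\kappa(K)$ is at most $N-2$, which settles $N\le3$. For $N\ge4$, we show by induction that any set of corners with finite $\kappa$ satisfies
$$\sum_K(\kappa(K)-2)\le N-4.$$
This suffices, because $3N-4\le4(N-2)$. The case $N=4$ is clear.

Suppose some chord has $N_1\ge2$ whole sides on one side of it and $N_2\ge2$ on the other, so that $N_1+N_2=N-2$. Replace the second group by a single side, and discard the chords with both ends in that group.

For a corner on the first side of the chord, $\kappa$ stays finite, since the chord itself shields the new side. Also $\kappa$ does not decrease, since any chord shielding the new side shields the whole group. We do the same with the groups exchanged. The two new polygons have $N_1+3$ and $N_2+3$ sides, so induction gives the bound $(N_1-1)+(N_2-1)=N-4$.

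Otherwise, each chord has a *small* side containing at most one whole side of the polygon. A corner with finite $\kappa$ that lies on the small side of some chord has $\kappa\le2$. A corner with finite $\kappa$ is separated from every other corner by some chord, so at most one such corner lies on no small side. That corner contributes at most $N-4$. ∎

### 5.2 Completing the Walls

We add walls of weight zero. They give edges of length zero in the dual tree, so they change neither $Z$ nor $F$.

First, while the graph of holes and walls is disconnected, add an arc that is disjoint from the walls, joins two components, and has the least $\rho$ among such arcs. The minimum exists because the values of $\rho$ form a discrete set. The new wall is outer. It satisfies (W4) for arcs $d,d'$ disjoint from the walls, since one of these also joins two components.

The walls now cut $\Sigma$ into discs, which we also call cells. For each $\gamma$ with $\mu_\gamma>0$, draw a homotopic curve as in (F1). These *drawn curves* avoid the inner walls, by (W2).

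View each cell that borders an outer wall as a polygon. Its sides are its sides along outer walls. Its corners are the stretches of boundary between them, and each corner belongs to a single part. The drawn curves form chords, which we take to be straight. Each chord inherits the weight $\mu_\gamma$ of its curve.

Second, while some cell has two corners that no chord separates, join them by an arc that crosses no chord. By (W1), both ends of this arc lie in the same part. Add it as an inner wall of weight zero, even if its ends lie on the same hole. Each such step splits the sides of a cell into two nonempty groups, so the process ends.

**Lemma 5.2.** *Every corner $K$ of every cell has finite $\kappa(K)$.*

*Proof.* Let $a$ be a far side. Let $X$ and $X'$ be the total weights of the chords that separate $K$ from the two endpoints of $a$. Both are positive, by the second step above. Straight arcs $d,d'$ from a hole in $K$ to these endpoints have $\rho(d)\le X$ and $\rho(d')\le X'$. By (W4),
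$$\rho(a)\le\max(X,X')<X+X'.$$
But $X+X'$ equals $\rho(a)$ plus twice the weight of the chords that shield $a$ from $K$. So such a chord exists. ∎

### 5.3 Choosing the Part

The *body* of a part is the union of its removed discs and its inner walls. It is connected. Choose a part $S_0$ and a component $O$ of the complement of its body, such that $O$ contains at least one part and as few parts as possible.

Let $S$ be a part in $O$. By minimality, all other parts lie in a single component of the complement of the body of $S$. Fill in the other components, and let $\Delta_S$ be a thin disc neighborhood of the result. This disc satisfies item 1 of Lemma 3.5.

Contract each filled body in $O$ to a point, and do the same with the complement of $O$. The outer walls in $O$ become a connected loopless plane multigraph with $n\ge2$ vertices. Its faces are the cells in $O$ that border outer walls. By Euler's formula, their numbers of sides satisfy $\sum(N-2)=2n-4$.

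For each of the $n-1$ parts $S$ in $O$, let $t(S)$ be the sum of $\kappa$ over its corners, and let $z(S)$ be the weight of its outer walls. Lemmas 5.1 and 5.2, together with (W3), give
$$\sum_St(S)\le8(n-2),\qquad\sum_Sz(S)\le2k(n-1).$$
So some part $S$ satisfies $z(S)+2k\,t(S)/m<2k(1+8/m)$. Fix it, and put $\Delta=\Delta_S$, $z=z(S)$ and $t=\max(t(S),1)$.

By (W3), the walls from $S$ to any one neighbor weigh at most $k$. If $S$ has $\nu\ge2$ neighbors, then at least $\nu$ of its corners lie between walls to different neighbors. Each such corner has a far side, so $t(S)\ge\nu$. Hence $z\le kt$ in all cases. If $t(S)=0$, then $z\le k$, so the averaging inequality also holds with $t=1$. This proves item 2.

### 5.4 Building the Walk

Define $\ell_0$, $h_0$ and $A$ from $\beta=\partial\Delta$ as in Section 4. The lifted cells met by $\ell_0$ form a bi-infinite *corridor*. In each of them, $\ell_0$ runs around one corner of $S$.

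A lift $L$ of a drawn curve crosses the cells along the axis of its period. It has the same ends as a lift $W$ of the corresponding tight walk, and $F$ maps $W$ isometrically into that axis by Lemma 3.3.

**Case 1: some $L$ stays in the corridor forever in one direction.** This always happens if $t(S)=0$, since the corridor then has no other exits and its walls have $\rho>0$.

By periodicity, the drawn curve is homotopic to a power of $\beta$. So $W$ is invariant under a power of $h_0$, and $F(W)\subseteq A$. By (F3), there are $u,v\in W$ such that $v$ and $h_0u$ are equal or adjacent. The subwalk from $u$ to $v$ has length $d_Z(Fu,Fv)\le z+1$. Continuing to $h_0u$ and projecting to $H$ gives $B$ with $|B|\le z+2$.

**Case 2: otherwise.** Number the far sides of the corners along $\ell_0$ as $\dots,e_{-1},e_0,e_1,\dots$, in their order along the corridor. A lift $L$ that meets the corridor enters and leaves it through far sides $e_l$ and $e_r$, with $l<r$. Associate the open interval $(l,r)$ with $L$. If a chord of $L$ shields $e_i$ from its corner, then $i\in(l,r)$.

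By the definition of $t$, the intervals of at most $t$ orbits of lifts under $h_0$ cover all integers. Choose such a cover with the least number $t'\le t$ of orbits. No interval in it contains another. So we may list its members as $L_j$, with intervals $(l_j,r_j)$, such that
$$l_j<l_{j+1}<r_j<r_{j+1},\qquad L_{j+t'}=h_0L_j.$$
If $t'\ge2$, then also $r_{j-1}\le l_{j+1}$, since otherwise the orbit of $L_j$ could be dropped.

Let $W_j$ be the lifted walk corresponding to $L_j$, and make all choices $h_0$-periodically. The ends of $W_j$ and $W_{j+1}$ alternate. By (F2), some $u_j\in W_j$ is equal or adjacent to some $v_{j+1}\in W_{j+1}$.

The cells common to $L_j$ and $L_{j+1}$ are the corridor cells from that of $e_{l_{j+1}}$ to that of $e_{r_j}$. Hence the tree path from $F(u_j)$ to $F(v_{j+1})$ contains a point $x_j$ of the corresponding segment of $A$, and
$$d_Z(Fu_j,x_j)+d_Z(x_j,Fv_{j+1})\le1.$$

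The points $x_j$ occur in order along $A$. For $t'\ge2$ this follows from $r_{j-1}\le l_{j+1}$, and for $t'=1$ it follows from $x_j=h_0x_{j-1}$. Therefore $\sum_{j=1}^{t'}d_Z(x_{j-1},x_j)=z$.

Follow each $W_j$ from $v_j$ to $u_j$, and then step to $v_{j+1}$. The resulting walk has period $h_0$, so it projects to a closed walk $B$ homotopic to $\beta$. Since $F$ is isometric on each $W_j$,
$$|B|\le\sum_{j=1}^{t'}\bigl(d_Z(Fv_j,x_{j-1})+d_Z(x_{j-1},x_j)+d_Z(x_j,Fu_j)+1\bigr)\le z+2t'.$$
This proves item 3 and completes the proof of Lemma 3.5. ∎

## 6 A Lower Bound

We recall a planar example attributed to DeVos (see [3]). Take a cycle of length $2q-3$, and join a new center to each of its vertices by a path of length $q-2$. The result has odd girth $2q-3$.

In a homomorphism to $C_q$, no vertex of the original cycle could receive the color of the center, because $C_q$ has no closed walk of length $q-2$. An odd cycle would then map to a path, which is impossible. So this string graph has no homomorphism to $C_q$.

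*Proof of Corollary 1.3.* A graph maps to $C_q$ exactly when its circular chromatic number is at most $2+2/(q-1)$. Theorem 1.2 applies with $q=g/2-O(\sqrt g)$, and the example applies with $q=g/2+O(1)$. ∎

## 7 Conclusion

We proved that string graphs of large odd girth are 3-colorable, and that their threshold for mapping to $C_q$ is asymptotically the planar one. Bonnet and Rzążewski [2] also proposed the stronger statement that odd girth 7 suffices for three colors. This remains open: by [16] and Theorem 1.1, the least sufficient odd girth lies between 7 and 119. It would also be interesting to replace the $O(\sqrt q)$ term by a constant, and to find the colorings in time polynomial in the size of a representation.
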